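\documentclass{article}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\dalg}{\deg_{alg}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SB}{\mathcal{SB}}

\begin{document}

\title{A short proof of Gorodilova's conjecture and of its extension to crooked functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

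\begin{abstract}
A function $F \colon \F_2^n \to \F_2^n$ is crooked when each of its derivatives in a nonzero direction has an affine hyperplane as its image, and its ortho-derivative $\pi_F$ records the normal vectors of these hyperplanes.
Carlet and Thornburgh recently proved that if $n \geq 4$ and $F$ has $2^k-1$ nonzero quadratic components, then at least $2^n-2^{n-k}$ components of $\pi_F$ have algebraic degree $n-2$.
The case $k=n$ is a conjecture of Gorodilova on quadratic APN functions.
We give a short, self-contained proof of their theorem, valid for all $n \geq 3$.
A nonzero component of $\pi_F$ is the constant $1$ plus an odd number of indicators of $2$-dimensional subspaces, which bounds its degree from above.
Its product with a suitable component of $F$ has odd weight, which bounds its degree from below.
The same two observations reprove the existence of the exclude parity adjoint and show that, for even $n \geq 4$, a quadratic APN function has at least $n+1$ semi-bent components.
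\end{abstract}

\section{Introduction}\label{sec:introduction}

An \textit{$(n,m)$-function} is a map $F \colon \F_2^n \to \F_2^m$.
Its \textit{components} are the Boolean functions $v \cdot F$ with $v \in \F_2^m$, and its \textit{derivatives} are the maps $D_aF(x)=F(x)+F(x+a)$ with $a \in \F_2^n$.
An $(n,n)$-function $F$ is \textit{almost perfect nonlinear} (APN) if $D_aF$ is $2$-to-$1$ for every $a \neq 0$, and it is \textit{crooked} if $\im(D_aF)$ is an affine hyperplane for every $a \neq 0$ \cite{BF98,Kyu07}.
Every quadratic APN function is crooked, and every crooked function is APN.

For a crooked function $F$ and $a \neq 0$, let $\pi_F(a)$ be the nonzero vector for which $\im(D_aF)$ is a coset of $\set{0,\pi_F(a)}^\perp$, and put $\pi_F(0)=0$.
The map $\pi_F$ is the \textit{ortho-derivative} of $F$.
It is a standard tool for telling quadratic APN functions apart \cite{CCP22}.
On the basis of computations in dimensions up to $11$, Gorodilova proposed the following.

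\begin{conjecture}[\cite{Gor20}]\label{conj:Gorodilova}
If $n \geq 3$ and $F$ is a quadratic APN $(n,n)$-function, then $v \cdot \pi_F$ has algebraic degree $n-2$ for every $v \neq 0$.
\end{conjecture}

The upper bound $n-2$ was obtained by Gorodilova \cite{Gor19} for odd $n$, and by Couvreur, Canteaut, and Perrin \cite{CCP24} for all $n \geq 3$.
Carlet and Thornburgh \cite{CT26} then settled the conjecture for $n \geq 4$ as part of a theorem on crooked functions: all components of $\pi_F$ have degree at most $n-2$, and if $F$ has $2^k-1$ nonzero quadratic components, then at least $2^n-2^{n-k}$ components of $\pi_F$ attain this bound.
Their proof, the only one we know of, first expresses the Walsh transform of $\pi_F$ through exclude multiplicities of the graphs of $F$ and of its restrictions to hyperplanes.
It turns the two degree bounds into congruences modulo $8$ and $16$, and reduces the lower bound to a statement on auxiliary ``exclude parity functions'', which is checked in coordinates.
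It also uses a theorem of Mihaila and Thornburgh \cite{MT25}, that the exclude multiplicities of a plateaued APN function are odd.

We prove the same theorem directly.
For $v \neq 0$, let $\cS_v$ be the set of $2$-dimensional linear subspaces on which $F$ sums to $v$.
These subspaces partition the nonzero zeros of $v \cdot \pi_F$ (Lemma~\ref{lem:planes}), and their number is odd (Lemma~\ref{lem:odd}).
Hence
\[
v \cdot \pi_F = 1 \oplus \bigoplus_{E \in \cS_v} 1_E,
\]
and the right-hand side has degree at most $n-2$.
If $c \cdot F$ is quadratic and $c \cdot v=1$, then multiplying this identity by $c \cdot F$ gives a function of odd weight, so the degree is at least $n-2$.
Sections~\ref{sec:planes} and~\ref{sec:degree} contain the complete argument, including the version for $(n,m)$-functions in \cite{CT26}.
It relies only on the four textbook facts listed in Section~\ref{sec:prelim}.

Several ingredients come from earlier work.
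For quadratic APN functions, the partition is due to Gorodilova \cite[Proposition~7]{Gor19}; see also \cite[Section~3]{Gor20}.
In \cite{Gor20} she also restricts the degree of $\pi_F$ by multiplying it by linear functions.
Lemma~\ref{lem:odd} is the crooked case of the theorem of \cite{MT25} mentioned above, and our direct proof of it is a divisibility argument in the style of Nyberg \cite{Nyb91}.
The sums of $c \cdot F$ over the members of $\cS_v$ appear in the proof of \cite[Theorem~4.8]{CT26}, where they are paired with the quadratic part of an exclude parity function.
What we add is that both bounds can be read from the displayed formula for $v \cdot \pi_F$ itself.
This removes the Walsh transform of $\pi_F$, the restrictions to hyperplanes, and the auxiliary functions from the proof.

Section~\ref{sec:further} is not needed for the main theorem.
There we use the same method to raise the lower bound of \cite{CT26} on the number of semi-bent components from $n$ to $n+1$, and to reprove the second main result of that paper, the existence of the exclude parity adjoint.

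\section{Preliminaries}\label{sec:prelim}

We write $\oplus$ for addition in $\F_2$, and $+$ for addition of integers or vectors.
The symbol ``$\cdot$'' is the standard inner product, and $1_X$ is the indicator of a set $X$.
For a Boolean function $f$, the \textit{weight} $\wt(f)$ is the number of points where $f$ equals $1$, and $\dalg(f)$ is the degree of its algebraic normal form.
A function is \textit{quadratic} if this degree is at most $2$.
By a \textit{plane} we mean a $2$-dimensional linear subspace.
We use the following facts on $\F_2^n$ (see, e.g., \cite{CarletBook}).
\begin{enumerate}
\item[(F1)] A Boolean function has degree $n$ if and only if its weight is odd.
\item[(F2)] $\dalg(fg) \leq \dalg(f)+\dalg(g)$ for all Boolean functions $f$ and $g$.
\item[(F3)] The indicator of a subspace of dimension $d$ has degree $n-d$.
\item[(F4)] If $C$ is a coset of a subspace $V$, then $\sum_{z \in C}(-1)^{y \cdot z}$ is $\pm|C|$ for $y \in V^\perp$ and is $0$ otherwise.
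\end{enumerate}

An $(n,m)$-function $F$ is \textit{differentially $2$-uniform} if, for every $a \neq 0$, the derivative $D_aF$ takes each value at most twice.
It has the \textit{crooked property} \cite{Cha22} if the image of each $D_aF$ is a coset of a linear subspace, which we denote by $U_a$.
In that case, following \cite{CT26}, we define for each $v \in \F_2^m$ a Boolean function $\pi_F^v$ on $\F_2^n$ by
\[
\pi_F^v(a)=1 \quad \Longleftrightarrow \quad a \neq 0 \text{ and } v \notin U_a.
\]
A crooked $(n,n)$-function has both properties, and it satisfies $\pi_F^v = v \cdot \pi_F$ because $U_a=\set{0,\pi_F(a)}^\perp$ for $a \neq 0$.

\section{Planes associated to functions with the crooked property}\label{sec:planes}

\begin{definition}
For an $(n,m)$-function $F$ and a nonzero $v \in \F_2^m$, let $\cS_v$ be the set of planes $E \subseteq \F_2^n$ with $\sum_{x \in E}F(x)=v$.
\end{definition}

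Our first lemma describes the zeros of $\pi_F^v$ in terms of these planes.

\begin{lemma}\label{lem:planes}
Let $F$ be a differentially $2$-uniform $(n,m)$-function with the crooked property, and let $v \neq 0$.
A nonzero point $a$ lies in exactly one member of $\cS_v$ if $\pi_F^v(a)=0$, and in none otherwise.
In particular,
\begin{equation}\label{eq:weight}
\wt(\pi_F^v)=2^n-1-3|\cS_v|.
\end{equation}
\end{lemma}
\begin{proof}
The planes through $a$ are the sets $\set{0,a,x,x+a}$ with $x \notin \set{0,a}$.
Such a plane belongs to $\cS_v$ exactly when $D_aF(x)=D_aF(0)+v$.
Since $\im(D_aF)=D_aF(0)+U_a$, this equation is solvable if and only if $v \in U_a$.
Its solutions then form a single pair $\set{x,x+a}$ by differential $2$-uniformity, and this pair is not $\set{0,a}$ because $v \neq 0$.
\end{proof}

The second lemma determines the parity of $|\cS_v|$ when $F$ is crooked.

\begin{lemma}\label{lem:odd}
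Assume $n \geq 3$, let $F$ be a crooked $(n,n)$-function, and let $v \neq 0$.
Then $|\cS_v|$ is odd.
\end{lemma}
\begin{proof}
By \eqref{eq:weight}, we must show that $\wt(v \cdot \pi_F)$ is even.
For $b \neq 0$, put $w_b=\sum_x(-1)^{b \cdot F(x)}$, so that
\[
w_b^2=\sum_{a \in \F_2^n}\ \sum_{x \in \F_2^n}(-1)^{b \cdot D_aF(x)}.
\]
For $a \neq 0$, the map $D_aF$ is $2$-to-$1$ onto a coset of $\set{0,\pi_F(a)}^\perp$.
By (F4), the inner sum is therefore $\pm 2^n$ if $a=0$ or $\pi_F(a)=b$, and is $0$ otherwise.
In particular $2^n$ divides $w_b^2$, so $2^r$ divides $w_b$, where $r=\lceil n/2 \rceil \geq 2$.
As $t^2 \equiv t \pmod 2$ for the integer $t=w_b/2^r$, we obtain
\[
2^n\bigl(1+|\pi_F^{-1}(b)|\bigr) \equiv w_b^2 \equiv 2^r w_b \pmod{2^{n+1}}.
\]
Now sum this congruence over the $2^{n-1}$ vectors $b$ with $b \cdot v=1$.
The left-hand side becomes $2^n\bigl(2^{n-1}+\wt(v \cdot \pi_F)\bigr)$.
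The right-hand side becomes $2^r\sum_x\sum_{b \cdot v=1}(-1)^{b \cdot F(x)}$, which by (F4) is a multiple of $2^{r+n-1}$, hence of $2^{n+1}$.
Thus $\wt(v \cdot \pi_F)$ is even.
\end{proof}

\section{On the degree of the ortho-derivative and Gorodilova's conjecture}\label{sec:degree}

We can now prove both degree bounds.

\begin{theorem}\label{thm:main}
Assume $n \geq 3$.
Let $F$ be a differentially $2$-uniform $(n,m)$-function with the crooked property, and let $v \neq 0$.
If $|\cS_v|$ is even, then $\dalg(\pi_F^v)=n$.
If $|\cS_v|$ is odd, then $\dalg(\pi_F^v) \leq n-2$, and equality holds whenever $F$ has a quadratic component $c \cdot F$ with $c \cdot v=1$.
\end{theorem}
\begin{proof}
The even case follows from \eqref{eq:weight} and (F1).
If $|\cS_v|$ is odd, then
\begin{equation}\label{eq:key}
\pi_F^v = 1 \oplus \bigoplus_{E \in \cS_v}1_E.
\end{equation}
Indeed, both sides vanish at $0$, and they agree at every other point by Lemma~\ref{lem:planes}.
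So $\dalg(\pi_F^v) \leq n-2$ by (F3).

Suppose that $q=c \cdot F$ is quadratic and $c \cdot v=1$.
Then $q$ sums to $0$ on $\F_2^n$ by (F1), and it sums to $c \cdot v=1$ on each of the odd number of planes in $\cS_v$.
By \eqref{eq:key},
\[
\bigoplus_{x \in \F_2^n}q(x)\pi_F^v(x)=\bigoplus_{x \in \F_2^n}q(x) \oplus \bigoplus_{E \in \cS_v}\bigoplus_{x \in E}q(x)=1.
\]
Hence (F1) and (F2) give $n=\dalg(q\,\pi_F^v) \leq 2+\dalg(\pi_F^v)$.
\end{proof}

The following corollary is the first main result of \cite{CT26}, and it contains Conjecture~\ref{conj:Gorodilova}.

\begin{corollary}\label{cor:main}
Assume $n \geq 3$.
Let $F$ be a crooked $(n,n)$-function, and let $k$ be the dimension of the subspace $\mathcal{Q}(F)=\set{c \in \F_2^n : c \cdot F \text{ is quadratic}}$.
Every component of $\pi_F$ has degree at most $n-2$, and $\dalg(v \cdot \pi_F)=n-2$ for each of the $2^n-2^{n-k}$ vectors $v \notin \mathcal{Q}(F)^\perp$.
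If $F$ is quadratic APN, this equality holds for all $v \neq 0$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:odd}, the odd case of Theorem~\ref{thm:main} applies to every $v \neq 0$.
If $v \notin \mathcal{Q}(F)^\perp$, then $c \cdot v=1$ for some $c \in \mathcal{Q}(F)$.
If $F$ is quadratic, then $\mathcal{Q}(F)^\perp=\set{0}$.
\end{proof}

\begin{remark}
Proposition~4.2 and Theorem~4.8 of \cite{CT26} are stated for the restriction of an $(n,m)$-function to a linear subspace $L$.
A choice of basis identifies this restriction with a $(\dim L,m)$-function, and the exclude multiplicity denoted there by $m_L(v)$ is then $|\cS_v|$.
So Theorem~\ref{thm:main} contains both statements.
\end{remark}

\section{Semi-bent components and exclude parity adjoints}\label{sec:further}

\subsection{A duality between $F$ and $\pi_F$}

The proof of Theorem~\ref{thm:main} yields an identity that holds whether or not $F$ has quadratic components.

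\begin{proposition}\label{prop:duality}
Assume $n \geq 3$, and let $F$ be a crooked $(n,n)$-function.
For all $v \in \F_2^n$,
\[
\sum_{x \in \F_2^n}\bigl(v \cdot \pi_F(x)\bigr)F(x)=v.
\]
Consequently, $\dalg(v \cdot \pi_F)+\dalg(c \cdot F) \geq n$ whenever $c \cdot v=1$.
\end{proposition}
\begin{proof}
We may assume $v \neq 0$.
By Lemma~\ref{lem:odd} and \eqref{eq:key}, the sum equals $v+\sum_xF(x)$.
For $b \neq 0$, the proof of Lemma~\ref{lem:odd} shows that $4$ divides $w_b=2^n-2\wt(b \cdot F)$.
So every component of $F$ has even weight, that is, $\sum_xF(x)=0$.
For the last claim, take the inner product with $c$ and apply (F1) and (F2).
\end{proof}

The \textit{linear kernel} of a Boolean function $f$ is the subspace of those $a$ for which $D_af$ is constant.
If $f$ is quadratic and $n$ is even, this subspace has even dimension, and $f$ is \textit{semi-bent} exactly when the dimension is $2$ (see \cite{CarletBook}).
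It was shown in \cite[Corollary~5.13]{CT26} that, for even $n \geq 4$, a quadratic APN function has at least $n$ semi-bent components.
Proposition~\ref{prop:duality} gives one more.

\begin{corollary}
Assume $n \geq 4$ is even, and let $F$ be a quadratic APN $(n,n)$-function.
Then $F$ has at least $n+1$ semi-bent components.
\end{corollary}
\begin{proof}
Adding a constant, we may assume $F(0)=0$.
Let $\SB$ be the set of $b$ for which $b \cdot F$ is semi-bent.
For $b \neq 0$, the linear kernel of $b \cdot F$ is $K_b=\set{0} \cup \pi_F^{-1}(b)$, and we put $s_b=\sum_{x \in K_b}F(x)$.
If $b \notin \SB$, then $K_b=\set{0}$ or $\dim K_b \geq 4$, so $s_b=0$ since $F$ is quadratic.
If $b \in \SB$, then $b \cdot s_b=0$ since $b \cdot F$ is affine on the plane $K_b$.
Grouping the terms in Proposition~\ref{prop:duality} by the value of $\pi_F(x)$ gives
\[
v=\sum_{b \in \SB}(v \cdot b)\,s_b \qquad \text{for all } v \in \F_2^n.
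\]
Thus the vectors $s_b$, for $b \in \SB$, span $\F_2^n$.
If $|\SB| \leq n$, they form a basis, and taking $v=s_b$ gives $b \cdot s_b=1$, a contradiction.
\end{proof}

\subsection{The exclude parity adjoint}

For $v \neq 0$ and $u \in \F_2^n$, let $m_u(v)$ be the number of members of $\cS_v$ contained in $\set{0,u}^\perp$.
The function $\varepsilon_F$ below is the \textit{exclude parity adjoint} of $F$.
Its existence is \cite[Theorem~5.5]{CT26}, and we obtain it by repeating the computation of Lemma~\ref{lem:odd}.

\begin{theorem}
Assume $n \geq 4$, and let $F$ be a crooked $(n,n)$-function.
There is a quadratic $(n,n)$-function $\varepsilon_F$ such that $v \cdot \varepsilon_F(u) \equiv m_u(v)+1 \pmod 2$ for all $u$ and all $v \neq 0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:odd}, we can take $\varepsilon_F(0)=0$.
Fix $u \neq 0$, let $A=\set{a : u \cdot a=1}$, and let $N(v)$ be the number of $a \in A$ with $v \cdot \pi_F(a)=1$.
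A plane that is not contained in $\set{0,u}^\perp$ meets $A$ in two points.
So for $v \neq 0$, Lemma~\ref{lem:planes} gives $2^{n-1}-N(v)=2(|\cS_v|-m_u(v))$, and hence $N(v)/2 \equiv m_u(v)+1 \pmod 2$.
To define $\varepsilon_F(u)$, we must show that $v \mapsto N(v)/2 \bmod 2$ is linear.
We have $N(0)=0$, and for distinct nonzero $v,v'$,
\[
N(v)+N(v')-N(v+v')=2\,|A \cap \pi_F^{-1}(C)|, \qquad \text{where } C=\set{b : b \cdot v=b \cdot v'=1}.
\]
It is therefore enough to prove that $|A \cap \pi_F^{-1}(C)|$ is even.

For $b \in C$, let $w_b$ and $r$ be as in Lemma~\ref{lem:odd}, and put $z_b=\sum_x(-1)^{b \cdot F(x)+u \cdot x}$.
Then $z_b^2=\sum_a(-1)^{u \cdot a}\sum_x(-1)^{b \cdot D_aF(x)}$, with the same inner sums as in that lemma.
Hence $2^r$ divides both $w_b$ and $z_b$, and
\begin{equation}\label{eq:difference}
w_b^2-z_b^2 \equiv 2^{n+1}|A \cap \pi_F^{-1}(b)| \pmod{2^{n+2}}.
\end{equation}
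If $n$ is even, the left-hand side is $2^n$ times a difference of two squares.
Such a difference is never $2$ modulo $4$, so each $|A \cap \pi_F^{-1}(b)|$ is even.
If $n$ is odd, then $2r=n+1$ and $r \geq 3$, and
\[
w_b^2-z_b^2 \equiv 2^r(w_b-z_b)=2^{r+1}\sum_{x \in A}(-1)^{b \cdot F(x)} \pmod{2^{n+2}}.
\]
By (F4), the sum of the last expression over the $2^{n-2}$ points $b \in C$ is a multiple of $2^{r+n-1}$, hence of $2^{n+2}$.
Summing \eqref{eq:difference} over $C$ now shows that $|A \cap \pi_F^{-1}(C)|$ is even.

Finally, as observed in \cite{CT26}, for $v \neq 0$ we have $v \cdot \varepsilon_F=1 \oplus \bigoplus_{E \in \cS_v}1_{E^\perp}$, and this is quadratic by (F3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF98}
T.~D. Bending and D.~Fon-Der-Flaass.
Crooked functions, bent functions, and distance regular graphs.
\emph{Electron. J. Combin.}, 5:R34, 1998.

\bibitem{CCP22}
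A.~Canteaut, A.~Couvreur, and L.~Perrin.
Recovering or testing extended-affine equivalence.
\emph{IEEE Trans. Inform. Theory}, 68(9):6187--6206, 2022.

\bibitem{CarletBook}
C.~Carlet.
\emph{Boolean Functions for Cryptography and Coding Theory}.
Cambridge University Press, 2021.

\bibitem{CT26}
C.~Carlet and D.~Thornburgh.
Resolving a conjecture on quadratic APN functions and a new quadratic $(n,n)$-function associated to crooked functions.
arXiv preprint, August 2026.

\bibitem{Cha22}
P.~Charpin.
The crooked property.
\emph{Finite Fields Appl.}, 81:102032, 2022.

\bibitem{CCP24}
A.~Couvreur, A.~Canteaut, and L.~Perrin.
On the properties of the ortho-derivatives of quadratic functions.
In \emph{WCC 2024: The Thirteenth International Workshop on Coding and Cryptography}, Perugia, 2024.

\bibitem{Gor19}
A.~Gorodilova.
On the differential equivalence of APN functions.
\emph{Cryptogr. Commun.}, 11:793--813, 2019.

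\bibitem{Gor20}
A.~Gorodilova.
A note on the properties of associated Boolean functions of quadratic APN functions.
arXiv:2005.10788, 2020.

\bibitem{Kyu07}
G.~M. Kyureghyan.
Crooked maps in $\F_{2^n}$.
\emph{Finite Fields Appl.}, 13(3):713--726, 2007.

\bibitem{MT25}
M.~Mihaila and D.~Thornburgh.
On lower bounds for the distances between APN functions.
arXiv:2509.02280, 2025.

\bibitem{Nyb91}
K.~Nyberg.
Perfect nonlinear S-boxes.
In \emph{Advances in Cryptology, EUROCRYPT '91}, LNCS 547, pages 378--386. Springer, 1991.

\end{thebibliography}
\end{document}
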